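\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcounter{NN}
\newtheorem{theorem}[NN]{Theorem}
\newtheorem{lemma}[NN]{Lemma}
\newtheorem{corollary}[NN]{Corollary}
\newtheorem{definition}[NN]{Definition}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\eps{\varepsilon}

\begin{document}
\title[Integrability of $(q,-p)$ reductions]{Integrability and non-integrability of mappings obtained as $(q,-p)$ reductions of lattice equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a single Poisson bracket for the $(q,-p)$ reductions of a class of lattice equations containing an arbitrary function. For the multiplicative equations with a non-monomial rational nonlinearity, and for every reduction whose bracket has rank at least four, we prove a dichotomy. Either the equation is of Lotka--Volterra, sine-Gordon or Liouville type and the mapping is completely integrable, or every rational integral is a Casimir.
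\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the periodic reductions $X_{l+q,m-p}=X_{l,m}$ of the partial difference equations
\begin{equation}\label{add}
X_{l+1,m+1}+\eps X_{l,m}=F(X_{l,m+1})+\eps F(X_{l+1,m}),\qquad \eps=\pm1,
\end{equation}
and of their multiplicative form, in which $x=e^X$ and $f(e^X)=e^{F(X)}$,
\begin{equation}\label{mult}
x_{l+1,m+1}\,x_{l,m}^{\eps}=f(x_{l,m+1})\,f(x_{l+1,m})^{\eps}.
\end{equation}
Tran, van der Kamp and Quispel \cite{TKQ} derived Poisson brackets for the reductions of five such equations: the KdV, plus-KdV, Lotka--Volterra and Liouville equations, and
\begin{equation}\label{plusLV}
(1+u_{l,m})(1+u_{l+1,m+1})\,u_{l+1,m}u_{l,m+1}=1.
\end{equation}
They remarked that their method extends to other nonlinearities. They proved complete integrability of the $(3,-2)$ reductions of the first four equations, and conjectured that the $(3,-2)$ reduction of \eqref{plusLV} is not integrable.

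For KdV, complete integrability was proved for $p=1$ in \cite{HKQT}, and for odd $p+q$ by Hone and Kouloukas \cite{HK}. Faddeev and Volkov \cite{FV} studied \eqref{mult} with $\eps=1$ on a spatially periodic lattice, and proved integrability for the sine-Gordon choice of $f$. The cluster maps underlying the Liouville equation are treated in \cite{IN,FH}. Classification and non-existence results are mostly planar. Examples are Suris's list of integrable standard maps \cite{Suris} and the recent work \cite{GKQR} on planar maps coming from cluster mutations. We know of no earlier classification for \eqref{mult} in higher dimension, and of no proof of the conjecture.

We first replace the five brackets of \cite{TKQ} by one formula, valid for every $F$ (Theorem~\ref{T:bracket}). Our main result, Theorem~\ref{T:main}, then decides the integrability of the reductions of \eqref{mult}, for all non-monomial rational $f$ and all coprime $p,q$ for which the bracket has rank at least four. It shows that one rational integral which is not a Casimir already forces complete integrability, and it lists the $f$ for which this happens. In particular the conjecture holds, for rational integrals, for every coprime pair $p<q$ except $(1,2)$, where the mapping turns out to be integrable. We do not classify the additive equations with rational $F$.

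The integrable half of Theorem~\ref{T:main} uses familiar tools. The main work is the converse, where we follow the Newton polytope of an integral along the iteration. This combines mutations of Laurent polynomials \cite{ACGK} with the counting of zeros and poles along singularity patterns \cite{Halburd}. A link between rational integrals and singularity confinement was studied earlier in \cite{LG}.

\section{Setting}
In this section we fix the terminology and introduce a skew form that is used throughout.

\subsection{Completely integrable maps}
An integral of a map $\varphi$ is a function $I$ with $I\circ\varphi=I$. A $k$-integral is an integral of $\varphi^k$. A Casimir is a function whose bracket with every function vanishes.

\begin{definition}
An $N$-dimensional map preserving a Poisson bracket of rank $2r$ is completely integrable if it has $N-r$ functionally independent integrals in involution.
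\end{definition}

\subsection{$(q,-p)$ reductions}
Let $0<p<q$ be coprime and put $N=p+q$. (The case $p>q$ follows by exchanging $l$ and $m$.) With $n=lp+mq$, equations \eqref{add} and \eqref{mult} reduce to
\begin{align}
X_{n+N}+\eps X_n&=F(X_{n+q})+\eps F(X_{n+p}),\label{radd}\\
x_{n+N}\,x_n^{\eps}&=f(x_{n+q})f(x_{n+p})^{\eps}.\label{rmult}
\end{align}
Each defines an $N$-dimensional map $\varphi$. We write $\sigma I=I\circ\varphi$, so that $\sigma x_n=x_{n+1}$.

\subsection{A skew form}
Let $M$ be the abelian group generated by $e_j$, $j\in\Z$, with the relations $e_{j+N}=-\eps e_j$. We write $a\in M$ as $\sum_{j=0}^{N-1}a_je_j$ and extend its coordinates by $a_{j+N}=-\eps a_j$. The skew form
\[
\omega(a,a')=\sum_{j=0}^{N-1}(a_ja'_{j+p}-a_{j+p}a'_j)
\]
is invariant under the shift $e_j\mapsto e_{j+1}$. It satisfies
\[
\omega(e_n,a)=a_{n+p}-a_{n-p},\qquad
\omega(e_i,e_j)=\delta_{j-i,p}+\eps\delta_{j-i,q}\quad(0\le j-i<N).
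\]

\begin{lemma}\label{L:ker}
The kernel $M_0$ of $\omega$ consists of the vectors with $a_{j+2}=a_j$ for all $j$. Its rank is $1$ for odd $N$ and $1-\eps$ for even $N$. Hence $\omega$ has rank at least four exactly when
\begin{equation}\label{hyp}
N\ge5,\qquad\text{or}\qquad N=4\ \text{and}\ \eps=1.
\end{equation}
In that case a non-zero vector of $M_0$ has at least three non-zero coordinates among $a_0,\dots,a_{N-1}$, and at least five if $\eps=1$.
\end{lemma}
\begin{proof}
A vector lies in $M_0$ exactly when it has period $2p$. It always has period $2N$, so this means period $2$. For odd $N$ we get $a_{j+1}=-\eps a_j$. For even $N$ we get $a=0$ if $\eps=1$, and no further condition if $\eps=-1$.
\end{proof}

\section{Poisson brackets for $(q,-p)$ reductions with an arbitrary function}
For $0\le j<N$ put
\[
Y_j=X_j-F(X_{j-p})-\eps F(X_{j-q}),
\]
omitting terms with a negative index, and extend by $Y_{j+N}=-\eps Y_j$. This triangular change of variables is modelled on the passage from a $Y$-system to a seed of a cluster algebra, cf. \cite{IN,HI}.

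\begin{theorem}\label{T:bracket}
For every smooth $F$, the map \eqref{radd} preserves the Poisson bracket given for $0\le i<j<N$ by
\begin{equation}\label{bracket}
\{X_i,X_j\}=\eps\,\delta_{j-i,q}+
\begin{cases}
\prod_{r=1}^{(j-i)/p-1}F'(X_{i+rp})&\text{if } p\mid j-i,\\
0&\text{otherwise}.
\end{cases}
\end{equation}
In the coordinates $Y$ this bracket is constant: $\{Y_i,Y_j\}=\omega(e_i,e_j)$.
\end{theorem}
\begin{proof}
Define the bracket by the last formula. The Jacobi identity is then automatic. Put $Y'_j=\sigma Y_{j-1}$. The definition of $Y$ and equation \eqref{radd} give
\[
Y'_j=Y_j+\omega(e_0,e_j)F(Y_0).
\]
The terms containing $F'$ cancel in $\{Y'_i,Y'_j\}$, which therefore equals $\omega(e_i,e_j)=\omega(e_{i-1},e_{j-1})$. So $\varphi$ is a Poisson map.

Next, $G_j=\{X_0,X_j\}$ satisfies, for $0<j<N$,
\[
G_j=\delta_{j,p}+\eps\delta_{j,q}+F'(X_{j-p})G_{j-p}+\eps F'(X_{j-q})G_{j-q},
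\]
where $G_j$ is read as $0$ for $j\le0$. The last term vanishes because $j-q<p$. Solving the recursion gives \eqref{bracket} for $i=0$, and applying $\sigma^i$ gives the rest.
\end{proof}

For \eqref{rmult} we put $y_j=e^{Y_j}$, which is a rational function of the $x_i$. The coordinates $y_{[n],j}=\sigma^ny_{j-n}$ will be called chart $n$. Their monomials $y_{[n]}^a$, $a\in M$, satisfy
\begin{equation}\label{chart}
y_{[n+1]}^a=y_{[n]}^a\,f(x_n)^{\omega(e_n,a)},\qquad x_n=y_{[n]}^{e_n},\qquad
\{y^a,y^{a'}\}=\omega(a,a')\,y^{a+a'}.
\end{equation}
The Hamiltonian flows of the $Y_j$ generate a subtorus, whose invariant monomials are the $y^a$ with $a\in M_0$. These monomials therefore generate the field $\K$ of rational Casimirs. They do not depend on the chart.

\subsection{Examples}
The five equations of \cite{TKQ} correspond to the following choices.
\[
\begin{array}{l|c|c|c}
\text{equation}&\text{variable}&\eps&\text{nonlinearity}\\ \hline
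\text{KdV}&X=1/u&-1&F=1/X\\
\text{plus-KdV}&X=1/u&1&F=1/X\\
\text{Lotka--Volterra}&x=-1-u&-1&f=1+x\\
\text{Liouville}&x=-1-u&1&f=1+x\\
\text{equation \eqref{plusLV}}&x=-1-u&1&f=1/(1+x)
\end{array}
\]
In each case \eqref{bracket} is the bracket found there, up to an overall sign.

\section{Completely integrable reductions}
We now state the main result and prove its integrable half. For monomial $f$ equation \eqref{rmult} is linear in $\log x$, and we leave that case aside.

\begin{theorem}\label{T:main}
Let $f\in\C(x)$ not be of the form $\kappa x^k$, and assume \eqref{hyp}. The following are equivalent for the map \eqref{rmult} with the bracket \eqref{bracket}.
\begin{itemize}
\item[(a)] Some rational $k$-integral is not a Casimir.
\item[(b)] The map is completely integrable, with rational integrals.
\item[(c)] Either $\eps=-1$ and $f$ has degree one, or $\eps=1$ and $f$ is one of
\[
\pm(x-\alpha),\qquad \pm\frac{\beta x}{x-\beta},\qquad \pm\beta\,\frac{x-\alpha}{x-\beta}
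\qquad(\alpha,\beta\in\C^*,\ \alpha\ne\beta).
\]
\end{itemize}
\end{theorem}

For $\eps=-1$ these are the Lotka--Volterra equation and its modified form. For $\eps=1$ they are two forms of the Liouville equation and the sine-Gordon equation. Since there are only $N-2r$ independent Casimirs, (b) implies (a). The implication from (a) to (c) is proved in Section~\ref{S:non}.

\begin{proof}[Proof that (c) implies (b)]
The bracket is unaffected by rescaling $x$, by changing the sign of $f$, and by the inversion $x\mapsto1/x$, which replaces $f(x)$ by $1/f(1/x)$. So it suffices to treat the Liouville case $\eps=1$, $f=1+x$, and the case
\[
f=\frac{ax+b}{cx+d},\qquad bd\ne0,\qquad\text{with } a=d,\ b=c\ \text{ if }\eps=1.
\]
We start with the latter, using a transfer matrix of Volterra type, cf. \cite{FV}. Let
\[
A=\begin{pmatrix}d&\lambda\\ \lambda&a\end{pmatrix},\qquad
B=\begin{pmatrix}b&\lambda\\ \lambda&c\end{pmatrix},
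\]
with rows and columns labelled by $-\frac12,\frac12$. Summing over the sequences $s_j=\pm\frac12$ with $s_{j+N}=-\eps s_j$, put
\[
T(\lambda)=\sum_s w_\lambda(s)\,y^s,\qquad
w_\lambda(s)=\prod_{j=0}^{q-1}A(s_j,s_{j+p})\prod_{j=q}^{N-1}B(s_j,s_{j+p}).
\]
For $\eps=1$ the entries of $A$ and $B$ are unchanged when both labels change sign. So for either $\eps$ the pairs $(j,j+p)$ may be regarded as the edges of a cycle of length $N$. We call an edge a wall of $s$ if $s_j\ne s_{j+p}$. The power of $\lambda$ counts the walls.

\emph{Invariance.} By \eqref{chart}, $\sigma T$ is obtained from $T$ by inserting the factor $f(y_0)^{s_p-s_{-p}}$ and exchanging $A$ and $B$ on the two edges at $0$. For each of the four values of $(s_{-p},s_p)$ one checks that
\[
\sum_{s_0}B(s_{-p},s_0)\,y_0^{s_0}A(s_0,s_p)
=f(y_0)^{s_p-s_{-p}}\sum_{s_0}A(s_{-p},s_0)\,y_0^{s_0}B(s_0,s_p).
\]
Hence $T$ is invariant, up to the sign of the common square root in the $y^s$. The squares of its coefficients are rational integrals.

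\emph{Involution.} We use a sign-reversing argument of the kind found in \cite{GK}. We have
\[
\{T(\lambda),T(\mu)\}=\sum_{s,s'}\omega(s,s')\,w_\lambda(s)w_\mu(s')\,y^{s+s'}.
\]
If $s'=-s$, then $\omega(s,s')=0$. Otherwise write $S_i=s_{ip}$ and consider the maximal arcs $i_1\le i\le i_2$ of the cycle on which $s'=-s$. Then $\omega(s,s')$ is the sum over these arcs of
\[
2(S_{i_2}S_{i_2+1}-S_{i_1-1}S_{i_1}).
\]
This number is non-zero exactly when one boundary edge of the arc is a wall of $s$ and the other is a wall of $s'$. Exchanging $s$ and $s'$ on such an arc reverses its contribution, and changes neither $s+s'$ nor $w_\lambda(s)w_\mu(s')$. Doing so on all such arcs pairs off the non-zero terms. So the bracket vanishes.

\emph{Independence.} Let $s^0$ be given by $S_1=\dots=S_N=-\frac12$, and let $T_j$ be the coefficient of $T$ that collects the sequences with $2j$ more walls than $s^0$. Take $0\le j\le J$, where $J=N/2$ if $N$ is even and $\eps=-1$, and $J=\lfloor(N-1)/2\rfloor$ otherwise. By Lemma~\ref{L:ker}, $J+1=N-r$.

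Give the variables $y_{ip}$, $1\le i\le N$, generic positive weights, the lightest being those with $i=2,4,6,\dots$ in this order. Changing one sign adds at most two walls. So the lightest monomial of $T_j$ is $y^{s^0}y_{2p}y_{4p}\cdots y_{2jp}$, and its coefficient is non-zero because $bd\ne0$. These exponents are linearly independent. Hence $T_0^2,\dots,T_J^2$ are algebraically independent.

\emph{The Liouville case.} We pass to a limit, as in Ziglin's lemma \cite{Ziglin}. Take $\eps=1$ and $f_\delta=(1+x)/(1+\delta^2x)$. After rescaling $x$ by $\delta$, the case just treated provides $N-r$ independent commuting integrals in $\C(y,\delta)$. Let $L$ be the field they generate over $\C(\delta)$. Let $\bar L\subset\C(y)$ consist of the values at $\delta=0$ of those elements of $L$ that are regular there.

The bracket in the coordinates $y$ does not depend on $\delta$. So $\bar L$ consists of commuting integrals for $f_0=1+x$. Elements of $\C(y)$ that are algebraically independent over $\bar L$ are also independent over $L$: divide a relation by a coefficient of lowest order in $\delta$ and put $\delta=0$. Thus $\C(y)$ has transcendence degree at most $r$ over $\bar L$, and $\bar L$ contains $N-r$ independent functions.
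\end{proof}

\subsection{Examples}
For the Lotka--Volterra equation we have $a=b=d=1$, $c=0$, and
\[
\frac{T_1}{T_0}=\sum_{j=0}^{N-1}x_j+\sum_{j=0}^{p-1}x_jx_{j+q}.
\]
For the $(3,-2)$ reduction this equals $u_0u_3+u_1u_4-u_2-3$, which is one of the integrals of \cite{TKQ} up to the constant.

\section{Reductions without integrals}\label{S:non}
In this section we assume \eqref{hyp} and condition (a) of Theorem~\ref{T:main}, and we derive (c). Let $k_0$ and $k_\infty$ be the exponents with which $f$ behaves like a power of $x$ at $0$ and at $\infty$. Put
\[
\tau(\nu)=k_0\nu\quad(\nu\ge0),\qquad \tau(\nu)=k_\infty\nu\quad(\nu\le0).
\]

\subsection{Newton polytopes}
Let $\Lambda=M/M_0$, and write $\equiv$ for equality in $\Lambda$. Each $e_n$ is primitive in $\Lambda$, since $\omega(e_n,e_{n+p})=1$. By Lemma~\ref{L:ker}, $e_i\not\equiv\pm e_j$ unless $N\mid i-j$.

The field $\K$ and the monomials of chart $n$ generate a Laurent polynomial ring $\mathcal R_n$ over $\K$, with exponents in $\Lambda$. The shift $\sigma$ maps $\mathcal R_n$ onto $\mathcal R_{n+1}$ and $\K$ onto itself. By \eqref{chart}, the rings $\mathcal R_n$ and $\mathcal R_{n+1}$ become equal when the non-zero elements of $\K[x_n]$ are inverted. The result is a unique factorisation domain $\mathcal S_n$, whose units are the monomials times the non-zero elements of $\K(x_n)$.

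Put $\xi_m=\omega(m,\cdot)$. The width of a linear function on a polytope is its maximum minus its minimum.

\begin{lemma}\label{L:P}
There is a $P\in\mathcal R_0$ such that $\sigma P/P$ is a monomial of chart $1$ times some $R(x_0)\in\K(x_0)$, and such that $\xi_{e_0}$ has width $\ell>0$ on the Newton polytope of $P$.
\end{lemma}
\begin{proof}
A function that is algebraic over $\K$ is a Casimir. So some elementary symmetric function $I$ of the $k$ shifts of the given $k$-integral is an integral and not a Casimir. We have $\{I,x_0\}\ne0$, since otherwise $\{I,x_n\}=0$ for all $n$.

Write $I=Q/Q'$ in lowest terms in $\mathcal R_0$. Then $Q/Q'=\sigma Q/\sigma Q'$, and both fractions are in lowest terms in $\mathcal S_0$. So $\sigma$ multiplies $Q$ and $Q'$ by the same unit. As $\{I,x_0\}\ne0$, the function $\xi_{e_0}$ is not constant on the union of the supports of $Q$ and $Q'$. Hence one of $Q$, $Q'$, $Q+Q'$ will do.
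\end{proof}

Let $\Delta_n$ be the Newton polytope of $P_n=\sigma^nP$ in chart $n$. For $m\in M$ with primitive class in $\Lambda$, let $\Gamma_n(m)$ be the face of $\Delta_n$ on which $\xi_m$ is minimal. The \emph{content} $C_{n,m}(z)\in\K[z]$ is the polynomial of highest degree, with non-zero constant term, such that $C_{n,m}(y^m)$ divides the part of $P_n$ on this face. We write $\doteq$ for equality up to a factor in $\K^*$ and a power of the variable.

If the content has degree $D$, then the segment $[0,Dm]$ is a Minkowski summand of the face. In particular, every point of the face lies on a translate of this segment inside the face.

\begin{lemma}\label{L:move}
Let $\nu=\omega(m,e_n)$ and $m'=m+\tau(\nu)e_n$.
\begin{itemize}
\item[(i)] If $\nu\ne0$, then $C_{n+1,m'}(z)\doteq C_{n,m}(\gamma^\nu z)$. Here $\gamma\in\C^*$ is the leading coefficient of $f$ at $0$ if $\nu>0$, and at $\infty$ if $\nu<0$.
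\item[(ii)] If $\nu=0$, then $\xi_m$ has the same width on $\Delta_n$ and on $\Delta_{n+1}$. If in addition $m\not\equiv\pm e_n$, then $C_{n+1,m}\doteq C_{n,m}$.
\end{itemize}
\end{lemma}
\begin{proof}
To obtain $P_{n+1}$ from $P_n$, we substitute $y_{[n]}^a=y_{[n+1]}^af(x_n)^{-\omega(e_n,a)}$ and multiply by a monomial and a rational function of $x_n$.

(i) Give $y_{[n+1]}^a$ the weight $\xi_{m'}(a)$, so that $x_n$ has weight $\nu$, and expand in ascending weight. Then $f(x_n)$ begins with $\gamma x_n^k$, where $k\nu=\tau(\nu)$. So $y_{[n]}^a$ begins with
\[
\gamma^{\omega(a,e_n)}\,y_{[n+1]}^{\theta_na},\qquad \theta_na=a+k\,\omega(a,e_n)e_n.
\]
The map $\theta_n$ is bijective, preserves $\omega$ and sends $m$ to $m'$. Hence this term has weight $\xi_m(a)$, and different $a$ do not cancel. The lowest part of $P_{n+1}$ is therefore a monomial times the image of the lowest part of $P_n$ under this monomial substitution. It sends $y^m$ to $\gamma^\nu y^{m'}$.

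(ii) Now the substitution preserves the grading by $\xi_m$ and fixes $y^m$. This gives the statement about widths, and shows that the two lowest parts differ by a unit of $\mathcal S_n$. If $m\not\equiv\pm e_n$, an irreducible polynomial in $y^m$ with non-zero constant term is prime in $\mathcal R_n$, in $\mathcal R_{n+1}$ and in $\mathcal S_n$. So it divides both lowest parts to the same power.
\end{proof}

In particular $\xi_{e_n}$ has width $\ell$ on both $\Delta_n$ and $\Delta_{n+1}$.

Let $C_\pm$ and $C'_\pm$ be the contents of the faces $\Gamma_0(\pm e_0)$ and $\Gamma_1(\pm e_0)$, all written as polynomials in $x_0$. Let $j_+$ and $j_-=j_++\ell$ be the values of $\xi_{e_0}$ on $\Gamma_0(e_0)$ and $\Gamma_0(-e_0)$. The substitution above gives $C'_\pm\doteq C_\pm Rf^{-j_\pm}$. Therefore
\begin{equation}\label{exch}
\frac{C'_+C_-}{C_+C'_-}\doteq f^{\ell}.
\end{equation}
We put $s=\deg C'_+$ and $t=\deg C_-$. The inversion $x\mapsto1/x$ exchanges the subscripts $+$ and $-$, the zeros and poles of $f$, and $k_0$ and $k_\infty$.

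\subsection{Singularity patterns}
Define vectors $m_n$ and integers $\nu_n$ by
\[
m_1=e_0,\qquad \nu_n=\omega(m_n,e_n),\qquad m_{n+1}=m_n+\tau(\nu_n)e_n.
\]
With $\nu_n=0$ for $n\le0$, this gives
\begin{equation}\label{trop}
\nu_n=-\eps\nu_{n-N}+\tau(\nu_{n-p})+\eps\tau(\nu_{n-q})+\delta_{n,p}+\eps\delta_{n,q}.
\end{equation}
Informally, $\nu_n$ is the order of vanishing of $x_n$ in the singularity that starts when $x_0$ meets a simple zero of $f$.

We say that there is a \emph{return} at time $n\ge1$ if $m_n\equiv\pm e_n$. A return requires $\nu_n=0$. There is none for $n\le p$, because then $m_n=e_0$.

Suppose there is no return before time $n$. Lemma~\ref{L:move} carries $C'_+$ forwards to the content of $\Gamma_n(m_n)$, which thus has degree $s$. The reflection $\rho(e_j)=-e_{-j}$ changes the sign of $\omega$. So the same lemma carries $C_-$ backwards to the content of $\Gamma_{1-n}(\rho m_n)$, which has degree $t$. Measuring the two resulting segments with $\xi_{e_n}$ and $\xi_{e_{-n}}$ gives
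\begin{equation}\label{bound}
s\,|\nu_n|\le\ell,\qquad t\,|\nu_n|\le\ell.
\end{equation}
By applying powers of $\sigma$, we may start these two paths at any site instead of $0$.

\begin{lemma}\label{L:key}
We have $s+t<2\ell$.
\end{lemma}
\begin{proof}
Since $\nu_p=1$, we have $s,t\le\ell$. Suppose that $s=t=\ell$. We work on $\Delta_0$.

Both $\xi_{e_0}$ and $\xi_{e_{-p}}$ have width $\ell$ there, the latter by Lemma~\ref{L:move}(ii). Add constants to them to obtain functions $U$ and $V$ with range $[0,\ell]$, and put $W=\xi_{e_p}+k_0\xi_{e_0}$. As $N\ne3$, we have $\omega(e_{-p},e_p)=0$. The increments of the three functions are therefore
\[
\begin{array}{c|ccc}
&e_{-p}&e_0&e_p\\ \hline
U&-1&0&1\\
V&0&1&0\\
W&-k_0&-1&k_0
\end{array}
\]
We know three Minkowski summands.
\begin{itemize}
\item The face $V=0$ has the summand $[0,\ell e_{-p}]$, by the forward path from site $-p$.
\item The face $U=\ell$ has the summand $[0,\ell e_0]$, coming from $C_-$.
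\item The face where $W$ is maximal has the summand $[0,\ell(e_p+k_0e_0)]$, by the backward path from site $p$.
\end{itemize}

Take a translate $[v-\ell(e_p+k_0e_0),\,v]$ of the third segment inside its face. The function $U$ increases by $\ell$ along it, so $U(v)=\ell$. Hence $v$ lies on a translate of $[0,\ell e_0]$ in $\Delta_0$. Since $W$ decreases along $e_0$ and is maximal at $v$, this translate is $[v,v+\ell e_0]$. The function $V$ increases by $\ell$ along it, so $V(v)=0$. It follows that $V=-k_0\ell$ at $v-\ell(e_p+k_0e_0)$, whence $k_0\le0$.

Because $V(v)=0$, the point $v$ also lies on a translate of $[0,\ell e_{-p}]$ in $\Delta_0$. Because $U(v)=\ell$, this translate is $[v,v+\ell e_{-p}]$. Maximality of $W(v)$ now gives $k_0\ge0$.

So $k_0=0$, and the faces $\Gamma_0(e_{-p})$ and $\Gamma_0(-e_p)$ meet at $v$. As $\omega(e_{-p},e_p)=0$, the part of $P$ on their intersection is divisible by both contents. These are polynomials of degree $\ell$ in $y^{e_{-p}}$ and in $y^{-e_p}$. They are coprime, because $e_p\not\equiv\pm e_{-p}$. Their product forces $U$ to have width at least $2\ell$, a contradiction.
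\end{proof}

\subsection{Proof that (a) implies (c)}
By \eqref{exch} and Lemma~\ref{L:key}, $f$ has at most one zero in $\C^*$, counted with multiplicity. By inversion, the same holds for poles. Since $f$ is not a monomial and the list in (c) is closed under inversion, we may assume that
\[
f=\kappa\,x^k\frac{x-\alpha}{(x-\beta)^h},\qquad h\in\{0,1\},\qquad k_0=k,\quad k_\infty=k+1-h.
\]
Then $(x-\alpha)^\ell$ divides $C'_+C_-$, so $s+t\ge\ell$. From \eqref{bound} we obtain the following.
\begin{itemize}
\item[($*$)] If there is no return before time $n$, then $|\nu_n|\le2$, and equality forces $s=t=\ell/2$.
\end{itemize}
For $\eps=-1$ we must show that $k=0$ or $(k,h)=(-1,0)$. For $\eps=1$ we must show that $k=0$ and $f(0)^2=\alpha^2$; this gives $\kappa=\pm1$ if $h=0$, and $\kappa=\pm\beta$ if $h=1$. We distinguish five cases.

\medskip\noindent\emph{Case 1: $\eps=1$ and $k=0$.}
For $0<n<N$ the only non-zero $\nu_n$ are $\nu_p=\nu_q=1$. So $m_n=e_0$ for $n\le N$, and there is no return before time $N$. Since $e_0=-e_N$, Lemma~\ref{L:move} gives
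\[
C_-(x)\doteq C'_+\big(f(0)^2/x\big),
\]
up to the action of $\sigma^N$ on the coefficients. That action does not affect the multiplicities of roots in $\C$. Hence $\alpha$ and $f(0)^2/\alpha$ have the same multiplicity in $C'_+C_-$, and it is at least $\ell$. By Lemma~\ref{L:key} they coincide, as required.

\medskip\noindent\emph{Case 2: $\eps=1$ and $k\ge1$.}
The series $H=(z^p+z^q)/((1-z^p)(1-z^q))$ has non-negative, unbounded coefficients. So does $H/(1-(k-1)H)$, and its coefficients solve \eqref{trop}. A return at time $n>p$ would give $\nu_{n+p}=-\nu_{n-p}=\pm1$, which is impossible for a non-negative sequence. This contradicts ($*$).

\medskip\noindent\emph{Case 3: $\eps=1$ and $(k,h)=(-1,0)$.}
Here $\tau(1)=-1$ and $\tau$ vanishes on negative integers. As $q\ne2p$, the non-zero $\nu_n$ with $n\le N$ are
\[
\nu_p=\nu_q=1,\qquad\nu_{2p}=-1,\qquad\nu_N=-2.
\]
So for $n\le N+1$ the vector $m_n$ is $e_0$, $e_0-e_p$ or $e_0-e_p-e_q$. For $0<n<N$ the vector $m_n\mp e_n$ is non-zero and has at most four non-zero coordinates. By Lemma~\ref{L:ker}, and because $\nu_N\ne0$, there is no return up to time $N$.

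Put $E=e_p+e_q$, so that $\xi_{e_0}(E)=2$. The forward path from site $-N$ shows that $\Gamma_0(E-e_0)$ has the summand $[0,s(E-e_0)]$. The backward path from site $N$ shows that $\Gamma_0(E+e_0)$ has the summand $[0,t(E+e_0)]$.

Project $\Delta_0$ to the plane by $(\xi_{e_0},\xi_E)$. The two faces map to the parts of the lower boundary of the image with slopes $1$ and $-1$. Their horizontal extents are at least $2s$ and $2t$, and they do not overlap. Hence $\ell\ge2s+2t\ge2\ell$, a contradiction.

\medskip
It remains to exclude
\begin{equation}\label{rest}
\begin{aligned}
\eps&=1,&&\text{with } k\le-2\ \text{ or }\ (k,h)=(-1,1);\\
\eps&=-1,&&\text{with } k\ne0\ \text{ and }\ (k,h)\ne(-1,0).
\end{aligned}
\end{equation}

\noindent\emph{Case 4: \eqref{rest} holds and $p\ge2$.}
For $0<n<N$, equation \eqref{trop} gives $\nu_n=0$ unless $p\mid n$ or $n=q$. In particular $\nu_{q-p}=0$ and $\nu_q=\eps$.

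There is no return at a time $n<N$. Otherwise $m_n\mp e_n$ would lie in $M_0$, have coordinate $1$ at $e_0$, and be supported on $n$, on multiples of $p$ below $n$, and possibly on $q<n$. By Lemma~\ref{L:ker} its support would contain $N-2$, so $n\ge3$. It would also contain $1$ if $N$ is odd, and $2$ if $N$ is even. This is impossible, since $p\ge2$, and $p\ge3$ for even $N$.

Now $\nu_N=2k$ if $\eps=1$, and $\nu_N=-(2k+1-h)$ if $\eps=-1$. By ($*$) and \eqref{rest} we must have $h=1$, $k=\pm1$ and $|\nu_N|=2$. By ($*$) and its inverted form, all four contents $C_\pm,C'_\pm$ have degree $\ell/2$.

Since $C'_+\doteq C_+Rf^{-j_+}$, the function $R$ behaves like the same power of $x$ at $0$ and at $\infty$. So does $f$. Thus in the proof of Lemma~\ref{L:move}(i), the opposite faces $\Gamma_n(\pm m)$ are moved by the same map $\theta_n$ and the same translation. Together with part (ii), this shows that the width of $\xi_{\theta_nm}$ on $\Delta_{n+1}$ equals that of $\xi_m$ on $\Delta_n$, for every $m$.

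Put $b_j=\theta_{N-1}\cdots\theta_j\,e_j$ for $j=0,p,q$, and $b_N=e_N$. Each $\xi_{b_j}$ has width $\ell$ on $\Delta_N$. For $j=0$ and $j=p$, both faces $\Gamma_N(\pm b_j)$ have the summand $[0,\frac\ell2b_j]$. Also
\[
\omega(b_0,b_N)=\nu_N=\pm2,\qquad\omega(b_0,b_p)=\nu_p=1,\qquad\omega(b_p,b_q)=\nu_{q-p}=0.
\]
Expanding the product of the $\theta_j$ gives $b_0=e_0+k(b_p+\eps b_q)$, that is,
\[
b_0+\eps b_N=k\,b_p+\eps k\,b_q.
\]
Call this vector $b$. Each face $\Gamma_N(\pm b_0)$ contains a segment along which $\xi_{b_N}$ runs through its whole range. So $\xi_b$ has width $2\ell$, the largest possible for either expression of $b$. The face $\Gamma$ on which $\xi_b$ is minimal is therefore
\[
\Gamma=\Gamma_N(b_0)\cap\Gamma_N(\eps b_N)=\Gamma_N(kb_p)\cap\Gamma_N(\eps kb_q).
\]
A point of $\Gamma$ lies on a segment parallel to $b_p$ inside $\Gamma_N(kb_p)$. As $\xi_{b_q}$ is constant on this segment, it lies in $\Gamma\subset\Gamma_N(b_0)$. This contradicts $\omega(b_0,b_p)=1$.

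\medskip\noindent\emph{Case 5: \eqref{rest} holds and $p=1$.}
Here $q\ge3$, and $q\ge4$ if $\eps=-1$. We have $\nu_1=1$ and $\nu_n=\tau(\nu_{n-1})+\eps\delta_{n,q}$ for $2\le n\le q$.

If $|k|\ge2$, then ($*$) fails before any $\nu_n$ vanishes:
\begin{itemize}
\item for $|k|\ge3$ we have $\nu_2=k$;
\item for $k=2$, and for $(k,h)=(-2,1)$, we have $\nu_3\ge4$;
\item for $(k,h)=(-2,0)$ we have $\nu_3=3$ if $q=3$, and $\nu_3=2$, $\nu_4\le-3$ if $q\ge4$.
\end{itemize}

There remain $(k,\eps)=(1,-1)$ and $(k,h)=(-1,1)$. Then $\nu_n=k^{n-1}$ for $n<q$, and $\nu_q=k^{q-1}+\eps$. If $k^{q-1}=\eps$, then $k=-1$ and $\nu_N=-3\eps$, again contradicting ($*$).

So $k^{q-1}=-\eps$, and the first return is at time $q$:
\[
m_q=Z-k^qe_q,\qquad Z=\sum_{j=0}^qk^je_j\in M_0.
\]
Lemma~\ref{L:move} carries $C'_+$ to $C'_+(\gamma y^Zx_q^{-k^q})$, for some $\gamma\in\C^*$. This is a shift of $C_-$ if $k^q=1$, and of $C_+$ if $k^q=-1$. Since $y^Z$ is a non-constant Casimir, each root of $C'_+$ in $\C$ gives a root in $\K\setminus\C$, with the same multiplicity. Likewise the backward path turns the roots of $C_-$ in $\C$ into roots in $\K\setminus\C$ of $C'_+$ if $k^q=1$, and of $C'_-$ if $k^q=-1$.

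If $k^q=1$, then $C'_+C_-$ has at least $\ell$ roots equal to $\alpha$, and hence at least $\ell$ further roots outside $\C$. If $k^q=-1$, then $h=1$, and $C_+C'_-$ has at least $\ell$ roots equal to $\beta$. By the inverted form of the previous paragraph, these again give $\ell$ roots of $C'_+C_-$ outside $\C$. In both cases $s+t\ge2\ell$, contradicting Lemma~\ref{L:key}. This completes the proof of Theorem~\ref{T:main}. \qed

\medskip
The conclusion does not depend on the choice of bracket.

\begin{corollary}\label{C:any}
Assume \eqref{hyp}, and let $f$ be neither a monomial nor in the list (c). Then no iterate of \eqref{rmult} is completely integrable with rational integrals, for any Poisson structure.
\end{corollary}
\begin{proof}
Complete integrability requires at least $N/2$ independent integrals. All rational $k$-integrals lie in $\K$, whose transcendence degree is less than $N/2$ by Lemma~\ref{L:ker}.
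\end{proof}

\subsection{Examples}
Equation \eqref{plusLV} has $\eps=1$ and $f=1/(1+x)$, which is not in the list. So for every coprime pair $p<q$ other than $(1,2)$, Theorem~\ref{T:main} determines all rational integrals of its reduction. If $p+q$ is even, they are constant. If $p+q$ is odd, they are the rational functions of $C+1/C$, where $C=\prod_{j=0}^{N-1}y_j^{(-1)^j}$ satisfies $\sigma C=1/C$.

For the $(3,-2)$ reduction,
\[
C=\frac{x_0x_2(1+x_2)x_4}{x_1x_3}=\frac{(u_0+1)u_2(u_2+1)(u_4+1)}{(u_1+1)(u_3+1)}.
\]
Thus the one integral found in \cite{TKQ} generates all rational integrals. By Corollary~\ref{C:any} the mapping has no complete set of them, in agreement with the conjecture made there.

The $(2,-1)$ reduction of \eqref{plusLV} shows that \eqref{hyp} cannot be dropped. Put $z_n=1/x_n$ and $c=z_0z_2/(1+z_1)$. Then $c$ is a Casimir, $\sigma c=1/c$, and
\[
z_0z_2=c(1+z_1),\qquad z_1z_3=c^{-1}(1+z_2).
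\]
This is equivalent to a $2$-periodic Lyness recurrence, which is known to be integrable \cite{CGM}. Explicitly,
\[
H=c(z_0+z_1)+\frac{z_0+1+c}{z_1}+\frac{c(1+z_1)(1+cz_1)}{z_0z_1}
\]
is unchanged, at fixed $c$, by each of the involutions $z_0\mapsto c(1+z_1)/z_0$ and $z_1\mapsto(1+z_0)/(cz_1)$. So $H$ is a $2$-integral and not a Casimir. One of $H+\sigma H$ and $H\,\sigma H$ is then an integral independent of $c+1/c$, and this three-dimensional mapping is completely integrable.

\end{document}
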